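\documentclass[11pt]{amsart}
\usepackage[right=3cm, left=3cm, top=2cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\fh}{\mathfrak{H}}
\newcommand{\fk}{\mathfrak{K}}
\newcommand{\fb}{\mathfrak{B}}
\newcommand{\bh}{\fb(\fh)}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\spl}{\mathrm{sp}}

\begin{document}

\title{Local algebras and the type of an E$_0$-semigroup}
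\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An E$_0$-semigroup attaches a von Neumann algebra to every bounded open subset of the half-line. We prove that these local algebras determine the type of the semigroup. In particular, an E$_0$-semigroup is of type III if and only if one of its local algebras is a type III factor. This leads to a subdivision of type III parallel to that of Connes, and we show that every subtype occurs: for each $\lambda\in[0,1]$ there is a type III E$_0$-semigroup whose local factors are all of type I or III$_\lambda$.
\end{abstract}
\maketitle

All Hilbert spaces will be complex and separable, and $\fh$ will be infinite-dimensional. An \emph{E$_0$-semigroup} is a point-$\sigma$-weakly continuous semigroup $\alpha=\{\alpha_t\}_{t\geq0}$ of unital $*$-endomorphisms of $\bh$. Its \emph{product system} consists of the Hilbert spaces $E(t)$ of intertwiners from the identity to $\alpha_t$, with $E(s+t)=E(s)\otimes E(t)$. The product system is a complete invariant for cocycle conjugacy, and every product system arises in this way. A \emph{unit} is a non-zero measurable multiplicative section of $E$. The semigroup is of \emph{type I} if products of units span every $E(t)$, of \emph{type III} if there are no units, and of \emph{type II} otherwise. It is \emph{spatial} if it has a unit. All of this can be found in \cite{arv-monograph}.

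The three types were named by analogy with the Murray--von Neumann classification, although no factor other than $\bh$ enters their definition. In this paper we turn the analogy into a theorem. We prove that the type of an arbitrary E$_0$-semigroup can be read off from the isomorphism classes of its local von Neumann algebras, and that it is of type III exactly when one of them is a type III factor (Theorem~\ref{types}). We then construct, for every $\lambda\in[0,1]$, a type III E$_0$-semigroup whose local factors are all of type I or III$_\lambda$ (Theorem~\ref{subtypes}). For $0<\lambda<1$ the Powers factor $\cR_\lambda$ is its only local factor which is not of type I. This contrasts with quantum field theory, where the local algebras are as a rule of type III$_1$ \cite{yngvason}.

Spatial semigroups can be studied through their units and subordinates, as in the construction of prime examples by Jankowski, Markiewicz and Powers \cite{aligned}. Type III semigroups have mostly been studied one family at a time, beginning with \cite{powers-nonspatial} and \cite{tsirelson-nonisomorphic}. The closest earlier results are due to Izumi and Srinivasan. In \cite{is-ccr} they used local algebras as invariants and found type III factors among them for a class of generalized CCR flows. In \cite{is-car} they distinguished Toeplitz CAR flows by means of the theory of Araki and Woods \cite{aw-boolean}. To our knowledge, it was not known whether every type III semigroup must have a local algebra other than a type I factor.

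\begin{definition}
Let $\alpha$ be an E$_0$-semigroup. For $0\leq s<t<\infty$ put $\ca(s,t)=\alpha_s(\bh)\cap\alpha_t(\bh)'$. The \emph{local algebra} $\ca(U)$ of a bounded open set $U\subset(0,\infty)$ is the von Neumann algebra generated by the $\ca(s,t)$ with $(s,t)\subset U$. If it is a factor, we call it a \emph{local factor}. The set $U$ is \emph{elementary} if it is a finite union of intervals. It is \emph{sequential} if it is a disjoint union of intervals $(s_n,t_n)$ with $s_n>0$ and $t_n\to0$.
\end{definition}

If $U\subset(0,T)$, then $\ca(U)\subset\ca(0,T)=\fb(E(T))$, so local algebras are cocycle conjugacy invariants. If $V$ is elementary, then $\ca(V)$ is a type I factor $\fb(\fh_V)$, and $\fh_V$ is a tensor factor of $\fh$. Let $X_V\in\ca(V)\bar\otimes\ca(V)$ be the unitary which exchanges the two copies of $\fh_V$ in $\fh\otimes\fh$. If $\xi$ is a unit vector and $\rho_V$ is its reduced density operator on $\fh_V$, then
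$$
\langle X_V(\xi\otimes\xi),\xi\otimes\xi\rangle=\tr\rho_V^2 .
$$
If $X$ is the flip of $\fh\otimes\fh$, then $X_{(s,t)}=(\alpha_s\otimes\alpha_s)(X)\,(\alpha_t\otimes\alpha_t)(X)$. Hence $X_V$ is a strongly continuous function of the endpoints of $V$.

We recall some facts from \cite{aw-classification}. Given unit vectors $x_k\in\fk_k\otimes\fk_k'$, the algebras $\fb(\fk_k)\otimes1$ generate a factor on the infinite tensor product $\bigotimes_k(\fk_k\otimes\fk_k',x_k)$, called an \emph{ITPFI factor}. Its $k$-th \emph{eigenvalue list} consists of the squares of the Schmidt coefficients of $x_k$. The lists determine the factor up to stable isomorphism. The stable isomorphism class is unchanged if the sequences of Schmidt coefficients are perturbed by amounts whose $\ell^2$-norms are square summable. Let $\mu_k$ be the largest entry of the $k$-th list. By Lemma~2.14 of \cite{aw-classification}, if $\mu_k\geq2/3$ for all large $k$, then
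\begin{equation}\label{criterion}
\text{the factor is of type I if }\textstyle\sum_k(1-\mu_k)<\infty,\text{ and of type III otherwise.}
\end{equation}

The next lemma is a form of the product test of Harrow and Montanaro \cite{harrow-montanaro}. The inductive proof is that of Soleimanifar and Wright \cite{soleimanifar-wright}.

\begin{lemma}\label{test}
Let $\xi\in\fh_1\otimes\dots\otimes\fh_n\otimes\fk$ be a unit vector. Suppose that for every $S\subset\{1,\dots,n\}$ its reduced density operator on $\bigotimes_{i\in S}\fh_i$ satisfies $\tr\rho_S^2\geq4/5$. Then there is a unit vector $\zeta=\zeta_1\otimes\dots\otimes\zeta_n\otimes\zeta'$ with $|\langle\xi,\zeta\rangle|^2\geq2/5$.
\end{lemma}
\begin{proof}
For any unit vector $\xi$, let $\omega(\xi)$ be the supremum of $|\langle\xi,\zeta\rangle|^2$ over such $\zeta$. Let $X_i$ exchange the two copies of $\fh_i$, and put
$$
p(\xi)=\Big\|\prod_{i=1}^n\frac{1+X_i}2\,(\xi\otimes\xi)\Big\|^2=2^{-n}\sum_S\tr\rho_S^2 .
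$$
It suffices to prove that $1-p(\xi)\geq(1-\omega(\xi)^2)/4$. This is trivial for $n=0$. For $n\geq1$ take a Schmidt decomposition $\xi=\sum_k\mu_k^{1/2}e_k\otimes\xi_k$ with $e_k\in\fh_1$ and $\mu_1$ largest. After reordering the factors, $\frac12(1+X_1)(\xi\otimes\xi)$ equals
$$
\sum_k\mu_k\,(e_k\otimes e_k)\otimes(\xi_k\otimes\xi_k)+\sum_{k<l}\frac{(\mu_k\mu_l)^{1/2}}2(e_k\otimes e_l+e_l\otimes e_k)\otimes(\xi_k\otimes\xi_l+\xi_l\otimes\xi_k).
$$
The terms remain orthogonal when the other projections are applied. Hence $p(\xi)\leq\mu_1^2p(\xi_1)+\sum_{k\geq2}\mu_k^2+\sum_{k<l}\mu_k\mu_l$. Moreover $\sum_{k<l}\mu_k\mu_l\geq(1-\mu_1)/2\geq(1-\mu_1^2)/4$. By induction,
$$
1-p(\xi)\geq\mu_1^2(1-p(\xi_1))+\sum_{k<l}\mu_k\mu_l\geq\frac{1-\mu_1^2\,\omega(\xi_1)^2}4 ,
$$
and $\omega(\xi)\geq\mu_1\omega(\xi_1)$.
\end{proof}

A non-zero vector in $E(t)$ is \emph{decomposable} if it is a simple tensor in $E(s)\otimes E(t-s)$ for every $s\in(0,t)$. Arveson proved that a product system which is spanned by its decomposable vectors is of type I \cite{arv-paths}.

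\begin{lemma}\label{decomposable}
\textup{(a)} Let $(x_k)$ be a bounded sequence in $E(t)$, where $x_k$ is a simple tensor for the partition of $(0,t)$ into $2^k$ equal intervals. Then each non-zero weak limit point of $(x_k)$ is decomposable.

\textup{(b)} If there is a decomposable vector, then $\alpha$ is spatial. If the decomposable vectors are total in $E(1)$, then $\alpha$ is of type I.
\end{lemma}
\begin{proof}
(a) A weak limit of simple tensors is a simple tensor. So a limit point $x$ satisfies $X_{(0,s)}(x\otimes x)=x\otimes x$ for a dense set of $s$, and by continuity for all $s\in(0,t)$.

(b) Factors and products of decomposable vectors are decomposable. Hence the projections $P_t\in\ca(0,t)$ onto their closed spans satisfy $P_{s+t}=P_s\alpha_s(P_t)$. The family $P_t$ is decreasing, hence measurable. If it is non-zero, it defines a product subsystem spanned by decomposable vectors, to which Arveson's theorem applies. If $P_1=1$, then $P_t=1$ for all $t$.
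\end{proof}

\begin{prop}\label{nonspatial}
For every E$_0$-semigroup $\alpha$, the local algebra of each sequential set is an ITPFI factor. If $\alpha$ has no units, then one of these factors is of type III.
\end{prop}
\begin{proof}
Fix a unit vector $\xi\in\fh$ and put $\Xi=\xi\otimes\xi$. Choose $t_0>t_1>\dots$ tending to zero with $\|X_{(0,t_n)}\Xi-\Xi\|\leq2^{-n}/10$, and let $I_n=(t_n,t_{n-1})$. If $V$ is a union of some of the intervals $I_1,\dots,I_m,(0,t_m)$, then $\|X_V\Xi-\Xi\|\leq2/5$, so that $\tr\rho_V^2\geq4/5$. Apply Lemma~\ref{test} to these intervals, and take a weak limit point as $m\to\infty$. After normalizing, we obtain a unit vector $\zeta\in\fh$ whose state is pure on every $\ca(I_n)$ and on $\alpha_{t_0}(\bh)$. These commuting type I factors generate $\bh$, since $\alpha_t(x)\to x$ as $t\to0$. Therefore
$$
\fh=\Big(\bigotimes_{n\geq1}(\fh_{I_n},\zeta_n)\Big)\otimes\fk
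$$
for some unit vectors $\zeta_n\in\fh_{I_n}$, where $\fb(\fk)=\alpha_{t_0}(\bh)$. A sequential set meets each $I_n$, and also $(t_0,\infty)$, in an elementary set. This proves the first assertion.

Suppose now that $\alpha$ has no units, and let $\rho_V$ denote the reduced density operator of $\zeta_n$ for elementary $V\subset I_n$. If we had $\tr\rho_V^2\geq4/5$ for all such $V$, then Lemmas~\ref{test} and~\ref{decomposable}(a) would produce a decomposable vector, contradicting Lemma~\ref{decomposable}(b). So $\tr\rho_V^2<4/5$ for some $V$. Replacing $V$ by $V\cap(0,r)$ and using continuity in $r$, we find an elementary $V_n\subset I_n$ with $\tr\rho_{V_n}^2=4/5$. The largest eigenvalue $\mu_n$ of $\rho_{V_n}$ satisfies $\mu_n^2\leq4/5\leq\mu_n$. By \eqref{criterion}, $\ca(\bigcup_nV_n)$ is of type III.
\end{proof}

Next suppose that $\alpha$ has a normalized unit $\Omega$. For an interval $I$, let $Q_I$ be the minimal projection of $\ca(I)$ which corresponds to $\Omega(|I|)$. These projections commute. For a bounded open set $U$ with components $I_1,I_2,\dots$ put
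$$
Q_U=\prod_nQ_{I_n},\qquad Z_m=\prod_{n>m}Q_{I_n}.
$$
The proof of part (b) below adapts the spectral set method of Tsirelson \cite{tsirelson-boolean} and Liebscher \cite{liebscher}; compare also Vidmar \cite{vidmar}.

\begin{prop}\label{spatial}
Let $\alpha$ be spatial.

\textup{(a)} $Q_U$ is a minimal projection of $\ca(U)$. The algebra $\ca(U)$ is a factor if and only if $Z_m\uparrow1$, and in that case it is of type I. This holds whenever $U$ is sequential.

\textup{(b)} If all local algebras are factors, then $\alpha$ is of type I.
\end{prop}
\begin{proof}
(a) If $U\subset(0,T)$, then $Q_U\geq Q_{(0,T)}\neq0$. For $x\in\ca(I_1\cup\dots\cup I_m)$ we have $Q_UxQ_U\in\cc Q_U$, so $Q_U$ is minimal. The projection $\lim_mZ_m$ is central and dominates $Q_U$, and each $Z_m$ is a sum of projections equivalent to $Q_U$. Thus $\lim_mZ_m$ is the central support of $Q_U$. For sequential $U$ use that $Q_{(0,t)}\to1$ as $t\to0$.

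(b) By (a), $Q_{V_n}\to1$ strongly for every disjoint sequence of elementary sets $V_n\subset(0,1)$. Fix a faithful normal state on $\fb(E(1))$, and regard the $Q_V$ as random variables. For a finite union $W$ of dyadic intervals, let $N_k(W)=\sum_I(1-Q_I)$, the sum being over the dyadic intervals $I\subset W$ of length $2^{-k}$. This increases with $k$ to a limit $N(W)$.

We claim that $N=N((0,1))$ is almost surely finite. Suppose that $\mathbb P(N(W)=\infty)>c>0$. Form $V\subset W$ by selecting each dyadic interval of length $2^{-k}$ independently with probability $p$. On the event $N(W)=\infty$, one of these intervals has $N(I)=\infty$, and it is omitted with probability $1-p$. Hence the average over $V$ of $\mathbb P(Q_V=0,\ N(W\setminus V)=\infty)$ is at least
$$
\mathbb E\big[\,1-p-(1-p)^{N_k(W)}\,;\ N(W)=\infty\big].
$$
This exceeds $c$ if $p$ is small and then $k$ is large. So the probability exceeds $c$ for some $V$, and we can repeat the argument with $W\setminus V$. We obtain disjoint sets $V_n$ with $\mathbb P(Q_{V_n}=0)>c$, which is impossible. The claim follows.

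For a dyadic interval $I$, let $K_I\subset\fh_I$ be the spectral subspace $N(I)=1$. Let $f\in K_I$. For each large $k$, the vector $f$ is an orthogonal sum, over the dyadic intervals $I'\subset I$ of length $2^{-k}$, of vectors $f_{I'}\in\fh_{I'}\ominus\cc\Omega$ tensored with $\Omega$ elsewhere. The vectors $x_k(z)=\bigotimes_{I'}(\Omega+zf_{I'})$ satisfy $\langle x_k(z),\Omega\rangle=1$ and
$$
\|x_k(z)-\Omega-zf\|^2\leq e^{|z|^2\|f\|^2}-1-|z|^2\|f\|^2 .
$$
By Lemma~\ref{decomposable}(a) a weak limit point $x(z)$ is decomposable, and $(x(z)-\Omega)/z\to f$ as $z\to0$. So $K_I$ lies in the closed span of the decomposable vectors.

Finally, a vector in the spectral subspace $N=n$ is the limit of its components with $N_k=n$. Each such component lies in a sum of tensor products of spaces $K_I$ and $\cc\Omega$. Thus the decomposable vectors are total in $E(1)$, and $\alpha$ is of type I.
\end{proof}

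\begin{theorem}\label{types}
Let $\alpha$ be an E$_0$-semigroup.
\begin{enumerate}
\item $\alpha$ is of type I if and only if all of its local algebras are type I factors.
\item $\alpha$ is of type II if and only if all of its local algebras have minimal projections and at least one of them is not a factor.
\item $\alpha$ is of type III if and only if at least one of its local algebras is a type III factor.
\end{enumerate}
\end{theorem}
\begin{proof}
The three conditions on the local algebras exclude one another, so it suffices to prove that each is necessary. A type I product system is isomorphic to a Fock system, with some multiplicity space $\fk$ (possibly zero). There $\ca(U)$ is the algebra of all operators on the Fock space over $L^2(U;\fk)$. The other two cases are Propositions~\ref{spatial} and~\ref{nonspatial}.
\end{proof}

\section*{A branching product system}

In order to control the type of the local factors, we need a vector whose Schmidt coefficients lie almost entirely in a geometric progression, simultaneously for all elementary sets $V$. The difficulty is that Schmidt coefficients vary continuously with $V$. We use a branching cloud of particles with a sharp threshold, so that for any $V$ only a small part of the mass is in transit between lattice points. Hierarchical constructions of product systems go back to Tsirelson and Vershik \cite{tsirelson-vershik}.

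Fix $\lambda\in(0,1)$ and let $\Lambda=\{0\}\cup\{\lambda^{k/2}:k\in\zz\}$. If $\xi\in\fk_1\otimes\fk_2$ has Schmidt coefficients $s_i$, put
$$
\delta(\xi)^2=\sum_i\dist(s_i,\Lambda)^2 .
$$
The map which sends a vector to its decreasing sequence of Schmidt coefficients is a contraction into $\ell^2$. So $\delta$ is $1$-Lipschitz, and $\delta(\xi)\leq\|\xi\|$. It is unchanged by isometries acting on either side, and $\delta(c\xi)=|c|\delta(\xi)$ if $|c|\in\Lambda$. Call two vectors \emph{biorthogonal} if their reduced density operators have orthogonal ranges on both sides. Then $\delta^2$ is additive over biorthogonal sums. By rounding the Schmidt coefficients of $\xi$ and $\xi'$ we also obtain
\begin{equation}\label{tensor}
\delta(\xi\otimes\xi')^2\leq2\,\delta(\xi)^2\|\xi'\|^2+8\,\|\xi\|^2\delta(\xi')^2 ,
\end{equation}
where the first sides of $\xi$ and $\xi'$ are grouped together, as are the second sides.

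\begin{lemma}\label{cutting}
Let $u,\sigma>0$. Let $W:L^2(\rr)\to\fk_1\otimes\fk_2$ be a contraction such that $Wf$ and $Wf'$ are biorthogonal whenever the supports of $f$ and $f'$ are at distance at least $\sigma$. Put $d(b)=u^{-1}\delta(W1_{[b,b+u]})^2$. Then for $F\in L^2(\rr;\fk_1'\otimes\fk_2')$,
$$
\frac{\delta((W\otimes1)F)^2}{16}\leq\int d(y)\|F(y)\|^2dy+\int\delta(F(y))^2dy+\frac1u\int_0^u\|F(\cdot+h)-F\|^2dh+\frac\sigma u\|F\|^2 .
$$
\end{lemma}
\begin{proof}
For $b\in[0,u+\sigma)$ let $b_k=b+k(u+\sigma)$ and $F_b=\sum_{k\in\zz}1_{[b_k,b_k+u]}F(b_k)$. The average over $b$ of $\|F-F_b\|^2$ is at most the sum of the last two terms. By biorthogonality and \eqref{tensor},
$$
\delta((W\otimes1)F_b)^2\leq\sum_k\big(2u\,d(b_k)\|F(b_k)\|^2+8u\,\delta(F(b_k))^2\big).
$$
Now average the inequality $\delta((W\otimes1)F)^2\leq2\delta((W\otimes1)F_b)^2+2\|F-F_b\|^2$ over $b$.
\end{proof}

Let $F\in L^2(\rr^n)$ and let $(A,B,C)$ be a partition of $\{1,\dots,n\}$, with empty parts allowed. Fixing the variables $y_C$ gives a slice $F_{y_C}\in L^2(\rr^A)\otimes L^2(\rr^B)$, where $L^2(\rr^\emptyset)=\cc$. We put
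$$
\delta_{A,B,C}(F)^2=\int\delta(F_{y_C})^2\,dy_C .
$$
This is again a $1$-Lipschitz function of $F$.

\begin{lemma}\label{flat}
Let $n\geq1$ and $u,\sigma,\epsilon>0$. There is a unit vector $G\in L^2(\rr^{n-1})$, supported in $[0,\sigma]^{n-1}$, such that
$$
F(y)=1_{[0,u]}(y_1)\,G(y_2-y_1,\dots,y_n-y_1)
$$
satisfies $\delta_{A,B,C}(F)^2\leq\epsilon$ whenever neither $A$ nor $B$ is all of $\{1,\dots,n\}$.
\end{lemma}
\begin{proof}
For $\ell,\beta\in\lambda^\zz$ consider the unit vector
$$
g(z)=\ell^{-1/2}1_{[0,\ell]}(z)\,e^{i\pi\beta z^2/\ell}
$$
and the isometry $(W_gf)(y,z)=f(y)g(z-y)$. We first show that, for fixed $\ell$ and $v>0$,
\begin{equation}\label{chirp}
\delta(W_g1_{[0,v]})\to0\qquad\text{as }\beta\to\infty .
\end{equation}
With $\hat g(p)=\int g(z)e^{-2\pi ipz}dz$ and $a=\beta\ell$, we have
$$
\beta^{1/2}|\hat g(\beta p)|=\Big|a^{1/2}\int_0^1e^{i\pi a(x-p)^2}dx\Big| .
$$
Convolution with $a^{1/2}e^{i\pi ax^2}$ is the Fourier multiplier $e^{i\pi/4}e^{-i\pi k^2/a}$, so the right side tends to $1_{[0,1]}$ in $L^2$. Hence $\|g-g_0\|\to0$ for suitable $g_0$ with $|\hat g_0|=\beta^{-1/2}1_{[0,\beta]}$, and we may replace $g$ by $g_0$ in \eqref{chirp}.

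Let $\Pi$ be the projection onto the frequencies in $[0,\beta]$, and let $x_i$ be the eigenvalues of $Y=1_{[0,v]}\Pi1_{[0,v]}$. The Schmidt coefficients of $W_{g_0}1_{[0,v]}$ are $(x_i/\beta)^{1/2}$. The trace estimate of Landau and Pollak \cite{landau-pollak} now gives \eqref{chirp}:
$$
\delta(W_{g_0}1_{[0,v]})^2\leq\frac1\beta\sum_i\min(x_i,1-x_i)\leq\frac2\beta\tr(Y-Y^2)=\frac2\beta\int\min(|t|,v)\frac{\sin^2\pi\beta t}{\pi^2t^2}\,dt\to0 .
$$

We prove the lemma by induction. For $n=1$ we must have $C=\{1\}$, and the slices of $F$ are the numbers $0$ and $1$. Let $F$ satisfy the lemma for $n$ and $\epsilon/100$, and put $F'(y,z)=F(y)g(z-y_1)$ with $\ell\leq\sigma$. Consider a partition of the variables $y_1,\dots,y_n,z$ as in the statement. By symmetry we may assume that $y_1$ is in $A$ or in $C$.

Suppose that $y_1$ is in $C$. Each slice of $F'$ is then a slice of $F$, either tensored with a unit vector on one side or multiplied by $g(z-y_1)$. Since $|g|$ takes values in $\Lambda$, we get $\delta_{A,B,C}(F')^2\leq\epsilon/100$.

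Suppose that $y_1$ and $z$ are both in $A$. Then the slices of $F'$ arise from those of $F$ by an isometry on the first side, and we get the same bound.

Suppose that $y_1$ is in $A$ and $z$ is in $C$. As $\ell\to0$, the $L^2$-distance from $F'$ to $F(z,y_2,\dots,y_n)g(z-y_1)$ tends to zero, uniformly in $\beta$. The slices of the latter function are slices of $F$, for the partition with the first variable moved to $C$, tensored with a unit vector on the first side. So $\delta_{A,B,C}(F')^2\leq\epsilon$ for small $\ell$.

Finally suppose that $y_1$ is in $A$ and $z$ is in $B$. Apply Lemma~\ref{cutting} to $W_g$ in the variable $y_1$, with $v$ and $\ell$ in place of $u$ and $\sigma$, and integrate over $y_C$. Since $\|F\|^2=u$, we get
$$
\frac{\delta_{A,B,C}(F')^2}{16}\leq\frac uv\,\delta(W_g1_{[0,v]})^2+\frac\epsilon{100}+\sup_{0\leq h\leq v}\|F(\cdot+he_1)-F\|^2+\frac{\ell u}v .
$$
It remains to choose $v$ small, then $\ell$ small, and then $\beta$ large.
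\end{proof}

We now fix $\eta\in(0,1)$ and choose the parameters of the construction in four rounds.

\smallskip
(P1) Let $\eta_0=\eta/80$ and $\cm_0=\{2\}$. Given $\eta_j$ and $\cm_j$, put $m_j=\max\cm_j$ and $\eta_{j+1}=200^{-m_j}\eta_j$. Let $\cm_{j+1}=\{M,M^2,\dots,M^K\}$, where $K$ and $M$ are integers with $K\geq4/\eta_{j+1}$ and $(1-\eta_{j+1}/8)^M<\eta_{j+1}/8$.

\smallskip
(P2) Choose $L_j>0$ with $L_0\leq\eta/4$, $L_{j+1}\leq L_j/100$ and $m_0\cdots m_jL_j/\eta_j\to0$.

\smallskip
(P3) For $j=0,1,\dots$ in turn, choose a positive $u_j\leq\eta_{j+1}L_{j+1}/(32m_{j+1})$ and put $\sigma_j=\eta_{j+1}u_j$. For $n\in\cm_j$, let $G_{j,n}$ and $F_{j,n}$ be given by Lemma~\ref{flat} with $u=u_j$ and $\sigma=\epsilon=\sigma_j$. At the next step we also require that $u_{j+1}\leq\sigma_j/2$ and that
$$
\|F_{j,n}(\cdot+he_c)-F_{j,n}\|^2\leq\eta_{j+1}u_j\qquad(n\in\cm_j,\ 1\leq c\leq n,\ 0\leq h\leq u_{j+1}).
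$$

(P4) Let $\mathcal G_j=\{kL_j/q_j:0\leq k<q_j\}$, where $q_0=2$ and, for $j\geq1$, the integer $q_j$ is so large that the following holds for every $n\in\cm_j$. If $y\in\rr^n$ has density
$$
u_{j-1}^{-1}1_{[0,u_{j-1}]}(y_1)\,|G_{j,n}(y_2-y_1,\dots,y_n-y_1)|^2
$$
and $a$ is independent and uniform on $\mathcal G_j^n$, then the law of $y+a$ is within $\eta_j/8$ in total variation of the uniform law on $[0,L_j]^n$.

\smallskip
The last choice is possible. Indeed, translation is continuous in $L^1$, so as $q_j\to\infty$ the law of $y+a$ converges to the one obtained with $a$ uniform on $[0,L_j]^n$. That law is within $n(u_{j-1}+\sigma_j)/L_j\leq\eta_j/16$ of the uniform law. We put $r_j=\sum_{i\geq j}(L_i+\sigma_i)$, so that $r_j\leq2L_j$.

A \emph{particle of generation $j$} has a position $x\in\rr$ and a \emph{name}, which determines its \emph{multiplicity} $n\in\cm_j$. There is only one name in generation $0$. A \emph{label} for the particle is a tuple
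$$
D=(a_1,\dots,a_n;\,n_1,\dots,n_n;\,i),\qquad a_c\in\mathcal G_j,\quad n_c\in\cm_{j+1},\quad i\in\mathbb N .
$$
Every positive number is the sum of a sequence of integer powers of $\lambda$. So we can choose probabilities $p(D)\in\lambda^\zz$ under which the $a_c$ and $n_c$ are independent and uniformly distributed. The particle branches into $n$ children according to the isometry
$$
f\longmapsto p(D)^{1/2}f(y_1)\,G_{j,n}(y_2-y_1,\dots,y_n-y_1),
$$
whose values are functions of $(D,y_1,\dots,y_n)$. The $c$-th child has position $y_c+a_c$ and multiplicity $n_c$. Its name is the triple consisting of the name of the parent, $D$ and $c$. The squared moduli of these amplitudes define an ordinary branching process. Notice that:
\begin{itemize}
\item the children determine the position $x=y_1$ of the parent, and all descendants lie in $[x,x+r_j]$;
\item the name of every descendant contains $D$;
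\item the name of a descendant determines the sum $a$ of the offsets along its line of descent, and its position lies in $x+a+[0,2\sigma_j]$.
\end{itemize}

For an open set $O\subset\rr$, let $\Gamma_j(O)$ be the symmetric Fock space of particles of generation $j$ in $O$. We regard it as the $L^2$-space of finite sets of named particles. Fix a final generation $J$ and an elementary set $V$, and write $V^c$ for the interior of its complement. From now on $\delta$ refers to the factorization $\Gamma_J(\rr)=\Gamma_J(V)\otimes\Gamma_J(V^c)$.

For $j\leq J$ and $n\in\cm_j$, let $\Psi_{j,n}:L^2(\rr)\to\Gamma_J(\rr)$ be the isometry which sends the wave function of one particle of generation $j$ and multiplicity $n$ to that of its descendants. Up to renaming, it does not depend on the name of the particle. The \emph{status} of the particle is ``in'' if all its descendants of generation $J$ lie in $V$, ``out'' if they all lie in $V^c$, and ``sp'' (split) otherwise. Let $P^s$ be the projection onto the configurations of status $s$, and put $\Psi^s_{j,n}=P^s\Psi_{j,n}$. Then $(\Psi_{j,n}^s)^*\Psi_{j,n}^s$ is multiplication by the probability $\pi^s_{j,n}(x)$ that a particle at $x$ has status $s$. A split configuration has particles on both sides. So by the third property above, $\Psi_{j,n}^\spl$ satisfies the hypothesis of Lemma~\ref{cutting} with $\sigma=3\sigma_j$.

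\begin{lemma}\label{threshold}
Let $1\leq j<J$ and let $I$ be an interval of length $u_{j-1}$. Then the average over $n\in\cm_j$ of
$$
\kappa_j(n,I)=1-\max_s\frac1{|I|}\int_I\pi^s_{j,n}(x)\,dx
$$
is at most $\eta_j$.
\end{lemma}
\begin{proof}
Put $\epsilon=\eta_j/8$ and $b=\inf I$, and place the particle uniformly in $I$. By (P4), up to an error $\epsilon$ in total variation, its $n$ children have independent uniform positions in $[b,b+L_j]$ and independent uniform multiplicities. In that case their statuses are independent and identically distributed. So the probabilities of ``in'' and ``out'' are within $\epsilon$ of $\theta^n$ and $\theta'^{\,n}$, where $\theta,\theta'\in[0,1]$ do not depend on $n$. By (P1), each of $\theta^n$ and $\theta'^{\,n}$ lies in $[\epsilon,1-\epsilon]$ for at most one $n\in\cm_j$. For the remaining $n$, some status has probability at least $1-4\epsilon$. The average is therefore at most $4\epsilon+2/|\cm_j|\leq\eta_j$.
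\end{proof}

\begin{lemma}\label{lattice}
Let $T\geq1$, let $V\subset(0,T)$ be elementary, and let $f=1_{(0,T-r_0)}$. Then $\delta(\Psi^\spl_{0,2}f)^2\leq\eta T$ for all sufficiently large $J$.
\end{lemma}
\begin{proof}
Put
$$
d_{j,n}(b)=u_j^{-1}\delta(\Psi^\spl_{j,n}1_{[b,b+u_j]})^2,\qquad \Delta_j=\frac1{|\cm_j|}\sum_{n\in\cm_j}\int d_{j,n}(b)\,db .
$$
The integrands vanish outside $[-1,T]$. The main step is to prove that, for $j+1<J$,
\begin{equation}\label{recursion}
\Delta_j\leq\tfrac12\,200^{m_j}(\Delta_{j+1}+\eta_{j+1}T).
\end{equation}
Fix $n\in\cm_j$ and $I=[b,b+u_j]$. Write $\eta'=\eta_{j+1}$, and let $F$ be the translate of $F_{j,n}$ by $(b,\dots,b)$. Then
$$
\Psi_{j,n}1_I=\sum_Dp(D)^{1/2}\Theta_D,\qquad\Theta_D=(\Phi_1\otimes\dots\otimes\Phi_n)F,
$$
where $\Phi_c$ is translation by $a_c$ followed by $\Psi_{j+1,n_c}$. The $\Phi_c$ take values in different tensor factors, because the children have different names. The vectors $P^\spl\Theta_D$ are biorthogonal, since every name contains $D$. As $p(D)^{1/2}\in\Lambda$, we get
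\begin{equation}\label{labels}
u_j\,d_{j,n}(b)=\sum_Dp(D)\,\delta(P^\spl\Theta_D)^2 .
\end{equation}

Fix $D$. Let $s_c$ be a status at which the maximum in $\kappa_{j+1}(n_c,I+a_c)$ is attained. Put
$$
\pi_c(y)=\pi^{s_c}_{j+1,n_c}(y_c+a_c),\qquad e=\sum_c\big(\kappa_{j+1}(n_c,I+a_c)+\eta'\big).
$$
Under the density $|F|^2/u_j$, the law of $y_c$ is within $\sigma_j/u_j=\eta'$ of the uniform law on $I$. Hence $\Theta'=\big(\bigotimes_cP^{s_c}\Phi_c\big)F$ satisfies
\begin{equation}\label{decided}
\|\Theta_D-\Theta'\|^2=\int\Big(1-\prod_c\pi_c\Big)|F|^2\leq u_je .
\end{equation}
Let $A$, $B$ and $C$ be the sets of $c$ for which $s_c$ is ``in'', ``out'' and ``sp'', respectively. If $A$ or $B$ is everything, then $P^\spl\Theta'=0$, so $\delta(P^\spl\Theta_D)^2\leq u_je$.

Otherwise $P^\spl\Theta'=\Theta'$. For $c\in A$, the polar decomposition of $P^\inn\Phi_c$ is multiplication by $\pi_c^{1/2}$ followed by a partial isometry into the first side. The same holds for $c\in B$ and the second side. Assign the variables $y_A$ to the first side and $y_B$ to the second. Then $\Theta'$ has the same Schmidt coefficients as
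$$
\Big(\bigotimes_{c\in C}P^\spl\Phi_c\Big)\Big(F\prod_{c\in A\cup B}\pi_c^{1/2}\Big).
$$
By \eqref{decided}, this vector is within $(u_je)^{1/2}$ of $\Theta''=\big(\bigotimes_{c\in C}P^\spl\Phi_c\big)F$. Thus
$$
\delta(P^\spl\Theta_D)^2\leq2\,\delta(\Theta'')^2+8u_je .
$$
Apply Lemma~\ref{cutting} to the variables $y_c$, $c\in C$, one after another, with $u=u_{j+1}$ and $\sigma=3\sigma_{j+1}$. At each step integrate over the variables already treated, and use that the remaining maps are contractions. By (P3), the last two terms of the lemma contribute at most $4\eta'u_j$ each time, and $\delta_{A,B,C}(F)^2\leq\eta'u_j$. Therefore
$$
\delta(\Theta'')^2\leq16^n\Big((1+4n)\eta'u_j+\sum_{c=1}^n\int d_{j+1,n_c}(y_c+a_c)\,|F(y)|^2dy\Big).
$$

We insert these bounds in \eqref{labels} and integrate over $b\in[-1,T]$. By translation invariance, the $c$-th integral above contributes at most $u_j\int d_{j+1,n_c}$, whose average over $D$ is $u_j\Delta_{j+1}$. By Lemma~\ref{threshold}, the average of $e$ over $D$ is at most $2n\eta'$. Hence
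$$
\int d_{j,n}(b)\,db\leq2n16^n\Delta_{j+1}+2T\eta'\big(2\cdot16^n(1+4n)+16n\big)\leq22\,n16^n(\Delta_{j+1}+\eta'T).
$$
Since $44\,n16^n\leq200^n$ for $n\geq2$, this proves \eqref{recursion}.

A particle of generation $j$ can be split only if it lies within $r_j$ to the left of a boundary point of $V$. So $\Delta_j\leq\#(\partial V)\,r_j$ for every $J\geq j$. By (P2) there is $j_0$, independent of $J$, with $\Delta_{j_0}\leq\eta_{j_0}T$. For $J>j_0$, descending induction using \eqref{recursion} gives $\Delta_0\leq\eta_0T$. One more application of Lemma~\ref{cutting}, to the scalar function $f$, yields
$$
\delta(\Psi^\spl_{0,2}f)^2\leq16(\eta_0T+u_0+3\eta_1T)\leq80\eta_0T=\eta T.\qedhere
$$
\end{proof}

\begin{prop}\label{block}
Let $\lambda,\eta\in(0,1)$. There is a product system $E$ with a normalized unit $\Omega$ and a measurable section $\psi(t)\perp\Omega(t)$ such that, for $0<\epsilon\leq1$, the vectors $\xi(t)=\Omega(t)+\epsilon^{1/2}\psi(t)$ have the following properties.
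\begin{enumerate}
\item $\langle\xi(s)\xi(t),\xi(s+t)\rangle>0$ and $\|\xi(s)\xi(t)-\xi(s+t)\|^2\leq\epsilon\eta+\epsilon^2st$.
\item Let $T\geq1$, and let $U\subset(0,T)$ be an open set for which $\ca(U)$ is a factor (necessarily of type I). There is a sequence $w=(w_i)$ in $\Lambda$, independent of $\epsilon$ and with $\|w\|_2^2\leq4T$, such that the suitably enumerated Schmidt coefficients of $\xi(T)$ relative to $\ca(U)$ lie within $\epsilon T+5(\epsilon\eta T)^{1/2}$ in $\ell^2$ of
$$
(1,\ \epsilon^{1/2}w_1,\ \epsilon^{1/2}w_2,\ \dots).
$$
\item Every open interval $I\subset(0,1)$ with $|I|\geq100\eta$ contains an elementary set $V_I$ with the following property. If $T=1$ and $U\cap I=V_I$ in \textup{(2)}, then $w$ can be chosen with $\|w\|_2^2\geq|I|/16$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\cd_j(O)\subset\Gamma_j(O)$ consist of the functions supported on configurations in which $[x,x+r_j]\subset O$ for every particle $x$, and particles with the same name are more than $r_j$ apart. Let all particles branch independently. Since $r_j=L_j+\sigma_j+r_{j+1}$, this maps $\cd_j(O)$ into $\cd_{j+1}(O)$. The parents and their labels can be recovered from the children, because parents with the same name have their families in disjoint intervals. So the map is an isometry. Let $\fh(O)$ be the inductive limit.

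For disjoint $O$ and $O'$ we have $\cd_j(O\cup O')=\cd_j(O)\otimes\cd_j(O')$, and hence $\fh(O\cup O')=\fh(O)\otimes\fh(O')$. Moreover $\fh(O\setminus\{t\})=\fh(O)$ for every $t$. To see this, take a bounded function in $\cd_j(O)$ with bounded support, involving finitely many names and a bounded number of particles. The probability that $t\in[y,y+r_i]$ for some descendant $y$ of generation $i$ is $O(m_j\cdots m_{i-1}r_i)$, which tends to zero by (P2).

Consequently the spaces $E(t)=\fh((0,t))$ form a product system, with multiplication given by translation and tensoring. Its measurable structure is generated by the sections obtained by truncating fixed vectors of $\Gamma_j(\rr)$ to $\cd_j((0,t))$. The vacuum is a normalized unit $\Omega$. Let $\psi(t)$ be the one-particle function $1_{(0,t-r_0)}\in\cd_0((0,t))$, understood to be zero if $t\leq r_0$.

(1) The one-particle parts of $\xi(s)\xi(t)$ and $\xi(s+t)$ are $\epsilon^{1/2}$ times the indicators of two sets which differ in measure at most $r_0\leq\eta$. The only other difference is the two-particle term $\epsilon\,\psi(s)\psi(t)$.

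(2) Let $V$ be the union of the first $m$ components of $U$. By Proposition~\ref{spatial}(a) we can choose $m$ so that $\|Z_m\psi(T)-\psi(T)\|\leq\eta^{1/2}$. The projection $Z_m$ is minimal in $\ca(V)'\cap\ca(U)$ and fixes $\Omega(T)$. So $Z_m\xi(T)$ has the same Schmidt coefficients relative to $\ca(U)$ as relative to $\ca(V)$. Passing from $U$ to $V$ therefore moves those of $\xi(T)$ by at most $2(\epsilon\eta)^{1/2}$.

In generation $J$, the vector $\psi(T)$ is represented by $\phi=\Psi_{0,2}1_{(0,T-r_0)}$. Choose $J\geq1$ so large that Lemma~\ref{lattice} applies and $\phi$ is within $\eta^{1/2}$ of $\cd_J(V)\otimes\cd_J(V^c)$. On that subspace, Schmidt coefficients may be computed either in $\fh(V)\otimes\fh(V^c)$ or in $\Gamma_J(V)\otimes\Gamma_J(V^c)$. So, at the cost of another $2(\epsilon\eta)^{1/2}$, we may work in the latter space. Writing $\phi^s=P^s\phi$, we have
$$
\Omega+\epsilon^{1/2}\phi=(\Omega+\epsilon^{1/2}\phi^\inn)\otimes(\Omega+\epsilon^{1/2}\phi^\out)+\epsilon^{1/2}\phi^\spl-\epsilon\,\phi^\inn\otimes\phi^\out .
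$$
The first two terms are biorthogonal. Indeed, the part of a split family on either side is neither empty nor a complete family, as one sees from its set of names. The first term is a simple tensor of norm between $1$ and $1+\epsilon T/2$, and the third has norm at most $\epsilon T/2$. Let $w$ be obtained by rounding the Schmidt coefficients of $\phi^\spl$ to nearest points of $\Lambda$. Then $\|w\|_2\leq2\|\phi^\spl\|\leq2T^{1/2}$, and Lemma~\ref{lattice} gives (2).

(3) Let $V_I$ be the intersection of $I$ with the comb $\bigcup_{k\in\zz}(kL_0,(k+\frac12)L_0)$. In the proof of (2), take $m$ so large that $V\cap I=V_I$. The two offsets of an initial particle at $x$ differ by $L_0/2$ with probability $1/2$. In that case exactly one of $x+a_1$ and $x+a_2$ lies in the comb, for almost every $x$. The descendants of the $c$-th child stay within $\sigma_0+r_1\leq L_0/16$ to the right of $x+a_c$.

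Consider $x$ with $[x,x+r_0]\subset I$. On average over any period of the comb consisting of such $x$, the particle is split with probability at least $1/2-2\cdot\frac18=1/4$. Such periods cover at least half of $I$. Hence $\|\phi^\spl\|^2\geq|I|/8$, and
$$
\|w\|_2\geq(|I|/8)^{1/2}-\eta^{1/2}\geq|I|^{1/2}/4.\qedhere
$$
\end{proof}

\section*{Subtypes of type III}

\begin{definition}
Let $\alpha$ be an E$_0$-semigroup of type III. Consider the closed subgroup of $(0,\infty)$ generated by the sets $S(M)\setminus\{0\}$, where $M$ runs over the local factors of $\alpha$ and $S$ is the invariant of Connes \cite{connes}. We say that $\alpha$ is of \emph{type III$_0$}, \emph{type III$_\lambda$} ($0<\lambda<1$) or \emph{type III$_1$} according as this group is $\{1\}$, $\lambda^\zz$ or $(0,\infty)$.
\end{definition}

Every type III E$_0$-semigroup has exactly one subtype, and it is a cocycle conjugacy invariant. To realize all subtypes we take infinite tensor products of the systems in Proposition~\ref{block}. Infinite products of spatial systems were suggested as a source of type III examples by Liebscher \cite{liebscher}, and examples of this kind were constructed from random sets by Floricel \cite{floricel}.

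We need the asymptotic ratio set $r_\infty(M)$ of an ITPFI factor \cite{aw-classification}. A number $x\geq0$ belongs to it if there are disjoint finite sets of indices $J_1,J_2,\dots$ and, for each $l$, a bijection between two disjoint parts of the product of the lists indexed by $J_l$, subject to two conditions. The total mass of the first parts must be infinite, and the ratios of corresponding eigenvalues must tend to $x$ uniformly as $l\to\infty$. This set is an isomorphism invariant, and it equals $S(M)$ if $M$ is of type III \cite{connes}. For $0<\lambda<1$, the Powers factor $\cR_\lambda$ is the only ITPFI factor with $r_\infty=\{0\}\cup\lambda^\zz$. There is also only one with $r_\infty=[0,\infty)$, which we denote by $\cR_1$.

\begin{theorem}\label{subtypes}
For every $\lambda\in[0,1]$ there is an E$_0$-semigroup $\alpha^\lambda$ of type III$_\lambda$. Each of its local factors is of type I or of type III$_\lambda$, and the second case occurs for some sequential set. If $\lambda>0$, then each of its type III local factors is isomorphic to $\cR_\lambda$.
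\end{theorem}
\begin{proof}
Define numbers $\lambda_r$, $r\geq1$, and a finite set $\Sigma$ as follows:
$$
\begin{array}{lll}
\lambda_r=2^{-r!},&\Sigma=\{1\}&\text{if }\lambda=0,\\
\lambda_r=\lambda,&\Sigma=\{1,\lambda\}&\text{if }0<\lambda<1,\\
\lambda_r=1/2,&\Sigma=\{1,1/2,1/3\}&\text{if }\lambda=1.
\end{array}
$$
Choose $\epsilon_r\in\lambda_r^\zz$ with $\epsilon_r\leq4^{-r}$, and put $N_r=\lceil2^r/\epsilon_r\rceil$. For each $r\geq1$ and $\theta\in\Sigma$, take $N_r$ copies of the system of Proposition~\ref{block} with parameters $\lambda_r$ and $\eta=4^{-r}/100$, together with its section $\xi$ for $\epsilon=\theta\epsilon_r$. Enumerate all these pairs as $(E_k,\xi_k)$. We have
\begin{equation}\label{summable}
\sum_rN_r(\epsilon_r^2+4^{-r}\epsilon_r)<\infty .
\end{equation}
Define
$$
E(t)=\bigotimes_k\big(E_k(t),\ \xi_k(t)/\|\xi_k(t)\|\big).
$$
By \eqref{summable} and Proposition~\ref{block}(1), the normalizations of the sequences $\xi_k(s)\xi_k(t)$ and $\xi_k(s+t)$ define the same infinite tensor product. So factorwise multiplication gives associative unitaries $E(s)\otimes E(t)\to E(s+t)$. Consider the sections obtained by changing finitely many factors of the reference vector to other measurable sections. They are total, and the inner products among them and their products are convergent products of measurable functions. Thus $E$ is a product system. Let $\alpha^\lambda$ be an associated E$_0$-semigroup.

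Let $T\geq1$ and let $U\subset(0,T)$ be open. The local algebra $\ca(U)$ on $E(T)$ is generated by the local algebras $\ca_k(U)$ of the $E_k$. Suppose that it is a factor. Then every $\ca_k(U)$ is a factor, of type I by Proposition~\ref{spatial}(a), and $\ca(U)$ is an ITPFI factor. Let $w_r=(w_{r,i})_i$ be the sequence given by Proposition~\ref{block}(2) for the $r$-th system. By \eqref{summable}, $\ca(U)$ is stably isomorphic to the ITPFI factor $M$ whose eigenvalue lists are the normalizations of
\begin{equation}\label{lists}
(1,\ \theta\epsilon_rw_{r,1}^2,\ \theta\epsilon_rw_{r,2}^2,\ \dots),\qquad r\geq1,\ \theta\in\Sigma,
\end{equation}
each repeated $N_r$ times. The largest eigenvalues tend to $1$. By \eqref{criterion}, $M$ is of type III if
\begin{equation}\label{diverges}
\sum_rN_r\epsilon_r\|w_r\|_2^2=\infty,
\end{equation}
and of type I otherwise. Assume \eqref{diverges}, so that $\ca(U)\cong M$.

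We claim that every $\theta\in\Sigma\setminus\{1\}$ lies in $r_\infty(M)$. Pair each list with parameters $(r,1)$ with a list with parameters $(r,\theta)$. In their product, match the entry $\epsilon_rw_{r,i}^2\cdot1$ with the entry $1\cdot\theta\epsilon_rw_{r,i}^2$. The ratio is exactly $\theta$, and the total mass is infinite by \eqref{diverges}. This proves the claim.

If $\lambda=1$, it follows that $r_\infty(M)$ contains $1/2$ and $1/3$, so that $M\cong\cR_1$. If $0<\lambda<1$, then $\lambda\in r_\infty(M)$ and all non-zero entries in \eqref{lists} lie in $\lambda^\zz$, so that $M\cong\cR_\lambda$. If $\lambda=0$, then for every $r$ all but finitely many lists have their non-zero entries in $\lambda_r^\zz$. Since $\lambda_r\to0$, we get $r_\infty(M)\subset\{0,1\}$, and $M$ is of type III$_0$.

It remains to show that \eqref{diverges} occurs. Let $V_r$ be the subset of $(2^{-r},2^{-r+1})$ given by Proposition~\ref{block}(3) for the $r$-th system, and let $U=\bigcup_rV_r$. This set is sequential, so $\ca(U)$ is a factor. With $T=1$ we have $N_r\epsilon_r\|w_r\|_2^2\geq2^r\cdot2^{-r}/16$ for every $r$. Hence $\ca(U)$ is of type III, and so is $\alpha^\lambda$ by Theorem~\ref{types}.
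\end{proof}

The semigroups $\alpha^\lambda$ are pairwise non-cocycle conjugate. Their local factors also restrict their tensor product decompositions.

\begin{cor}
Let $0<\lambda<1$ and $0<\mu\leq1$. If $\alpha^\lambda$ is cocycle conjugate to $\alpha^\mu\otimes\gamma$ for some E$_0$-semigroup $\gamma$, then $\mu=\lambda^k$ for some integer $k\geq1$.
\end{cor}
\begin{proof}
Choose a sequential set whose local algebra for $\alpha^\mu$ is $\cR_\mu$. By Proposition~\ref{nonspatial}, its local algebra $N$ for $\gamma$ is an ITPFI factor. So $\cR_\mu\bar\otimes N$ is a type III local factor of $\alpha^\lambda$, and is isomorphic to $\cR_\lambda$. Therefore $r_\infty(\cR_\mu)\subset r_\infty(\cR_\lambda)$.
\end{proof}

We have not determined the subtypes of the type III examples in \cite{powers-nonspatial}, \cite{tsirelson-nonisomorphic}, \cite{is-ccr} and \cite{is-car}. We also do not know whether every E$_0$-semigroup of type III$_\lambda$, $\lambda>0$, has $\cR_\lambda$ itself among its local factors.

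\end{document}
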